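\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\HL{\mathcal H}
\newcommand\IL{\mathcal I}
\newcommand\KL{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\ML{\mathcal M}
\newcommand\OL{\mathcal O}
\newcommand\PL{\mathcal P}
\newcommand\gl{\boldsymbol g}
\newcommand\cl{\boldsymbol c}
\newcommand\ip[2]{\langle #1\,|\,#2\rangle}

\subjclass[2020]{47A13, 47B32, 22E46}
\keywords{Jordan triple, quasi-determinant, Berezin transform, homogeneous vector bundle, irreducible Hilbert module, intertwining operator}

\begin{document}
\title[Berezin transforms and homogeneous vector bundles]{Berezin Transforms and Irreducibility of Homogeneous Vector Bundles on Symmetric Domains}
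\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous Hilbert modules of Misra and Upmeier are shown to be irreducible by counting the degree of one polynomial. Short proofs are also given for their results on intertwining operators and boundedness.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The homogeneous operators in the Cowen-Douglas class \cite{CD} of the unit disk were constructed and classified by Kor\'anyi and Misra \cite{KM1,KM2}. Misra and Upmeier \cite{MU} carried the construction over to an irreducible bounded symmetric domain $D=G/K$ of any rank $r$. Their `big' Hilbert spaces consist of holomorphic maps from $D$ into the span of the $n$-th powers of the quasi-determinant $\Delta$. They obtain (i) a decomposition under $G$ into `little' Hilbert spaces, by means of intertwining differential operators, and (ii) a sufficient condition for the coordinate functions to be bounded multipliers. The paper culminates in (iii) the theorem that the $C^*$-algebra generated by the multipliers is irreducible, although the action of $G$ is not.

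Our main purpose is a short proof of (iii). The Berezin transform \cite{B} of a self-adjoint operator commuting with the multipliers turns out to be $F/\Delta^n$, where $F$ is a polynomial of degree at most that of $\Delta^n$. A Berezin transform is bounded, so $\Delta^n$ divides $F$. The transform is therefore constant, and this forces the operator to be scalar. The proof is complete at the end of Section 3. In Sections 4 and 5, on which it does not depend, we prove (i) and (ii), the latter for a larger set of parameters. No result of \cite{MU} is used in any proof.

The earlier proofs of irreducibility study the matrix-valued reproducing kernel, normalized at the origin; see \cite{KM1} for the disk and \cite{DH} for the polydisk. In \cite{MU} this requires a factorization of the cocycle into shift operators, multiplicity-freeness under $K$, and the extraction of an operator square root along each tripotent. (The arXiv version also averages a projection over $K$, a step which needs a supplement since the average need not be a projection.) For the disk one may instead use the automorphism group of the bundle to show that orthogonal summands are homogeneous \cite{KM2}, or the rigidity of a flag of sub-bundles \cite{JJKM}. We share with \cite{JJKM} the idea of concentrating on one distinguished line bundle, and with \cite{KM1,MU} the standard first step that commuting operators act pointwise. The degree count replaces everything else.

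\section{Homogeneous vector bundles on symmetric domains}

We recall some standard facts \cite{L,FK}, in the notation of \cite{MU}. Let $D$ be the open unit ball of an irreducible hermitian Jordan triple $Z$ of rank $r$ and genus $p$. Let $G$ be the universal cover of the identity component of $\mathrm{Aut}(D)$, and $K$ the stabilizer of $0$. The group $K$ acts linearly, and its action includes the rotations $z\mapsto sz$, $|s|=1$. We write $Q_z$ for the quadratic representation, $B_{z,w}$ for the Bergman operator and $z^w=B_{z,w}^{-1}(z-Q_zw)$ for the quasi-inverse.

The {\bf quasi-determinant} $\Delta_{z,w}=\overline{\Delta_{w,z}}$ is a polynomial of degree $r$ in $z$ and in $\bar w$. It satisfies $\Delta_{z,0}=1$ and $\det B_{z,w}=\Delta_{z,w}^p$, and has no zeros on $D\times D$. By the spectral theorem, $D$ is the union, over all frames $e_1,\dots,e_r$ of minimal tripotents, of the cubes $\{x=\sum_i t_ie_i:\,-1<t_i<1\}$. On each cube
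\begin{equation}\label{cube}
\Delta_{x,x}=\prod_{i=1}^r(1-t_i^2).
\end{equation}
Moreover, for quasi-invertible $(z,w)$ and for $g\in G$,
\begin{equation}\label{add}
\Delta_{z+\zeta,w}=\Delta_{z,w}\,\Delta_{\zeta,w^z},\qquad
\Delta_{gz,gw}=\det(\partial_zg)^{1/p}\,\Delta_{z,w}\,\overline{\det(\partial_wg)^{1/p}}.
\end{equation}
Every element of $G$ is a product $\gl_wk$ with $k\in K$. Here the {\bf transvection} $\gl_w$ maps $0$ to $w\in D$, and its inverse $\gl_{-w}$ is given by
\begin{equation}\label{trans}
\gl_{-w}(z)=-w+B_{w,w}^{1/2}\,z^w,\qquad \partial_z\gl_{-w}=B_{w,w}^{1/2}\,B_{z,w}^{-1}.
\end{equation}

Fix an integer $n\ge0$. Let $V=\PL^nZ$ be the span of the polynomials $\zeta\mapsto\Delta_{\zeta,w}^n$, $w\in Z$. It suffices to let $w$ run over a non-empty open set. By \eqref{add}, translations map $V$ onto itself. Hence
\begin{equation}\label{span}
V=\mathrm{span}\,\{\Delta^n_{z+\cdot,\,w}:\,w\in D\}\qquad\forall\,z\in D.
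\end{equation}
Elements of $\OL(D,V)$ are written as functions $\Phi_z(\zeta)$, and $V$ is identified with the space of {\bf constant maps}, those independent of $z$. For $\nu\in\mathbf R$ it follows from \eqref{add} that $G$ acts on $\OL(D,V)$ by
\begin{equation}\label{beta}
(g^{-\beta}\Phi)_z(\zeta)=\det(\partial_zg)^{(\nu+n)/p}\,\det(\partial_{z+\zeta}g)^{-n/p}\,\Phi_{gz}\big(g(z+\zeta)-gz\big).
\end{equation}
Such formulas are read for small $\zeta$ and extended polynomially. We write $\beta_\nu$ when the parameter matters. For transvections, \eqref{trans} gives
\begin{equation}\label{betaw}
(\gl_w^{\beta}\Phi)_z(\zeta)=\Delta_{w,w}^{\nu/2}\,\frac{\Delta_{z+\zeta,w}^n}{\Delta_{z,w}^{\nu+n}}\;\Phi_{\gl_{-w}z}\Big(B_{w,w}^{1/2}\big((z+\zeta)^w-z^w\big)\Big).
\end{equation}

\begin{definition}
A {\bf big Hilbert space} with parameter $\nu$ is a Hilbert space $\HL\subset\OL(D,V)$ which has continuous point evaluations, contains the constant maps, and carries \eqref{beta} as a unitary representation.
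\end{definition}

This includes the spaces of \cite{MU}, both those defined by an integral and the weighted sums $H^2_\nu(D,\PL^n_{\cl}Z)$, for every $\nu$ and $\cl$ for which they are defined. Inner products of functions are conjugate-linear in the first variable.

\section{Reproducing kernels}

Let $\Phi=\sum_m\Phi^{(m)}$ be the Taylor expansion of $\Phi\in\OL(D,V)$ by {\bf total degree} in $(z,\zeta)$.

\begin{lemma}\label{grade}
Let $\HL\subset\OL(D,V)$ be a Hilbert space with continuous point evaluations, on which the rotations $\Phi_z(\zeta)\mapsto\Phi_{sz}(s\zeta)$, $|s|=1$, are unitary. Then $\Phi=\sum_m\Phi^{(m)}$ is an orthogonal expansion in $\HL$ for every $\Phi\in\HL$. In particular, the polynomial maps belonging to $\HL$ are dense.
\end{lemma}
\begin{proof}
Since the point evaluations are total, the rotations form a weakly continuous unitary representation of the circle. Evaluating at points shows that its Fourier expansion is the Taylor expansion.
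\end{proof}

The lemma applies to a big Hilbert space $\HL$, where \eqref{beta} gives the rotations up to scalars of modulus one. Until the end of Section 3 we scale the inner product so that $\|1\|=1$. We do not need the full reproducing kernel of $\HL$, only the part which evaluates at $\zeta=0$.

\begin{proposition}\label{kernel}
For $w\in D$ the map
$$(k_w)_z(\zeta):=\Delta_{z,w}^{-\nu-n}\,\Delta_{z+\zeta,w}^n$$
belongs to $\HL$, and $\ip{k_w}{\Phi}=\Phi_w(0)$ for all $\Phi\in\HL$. In particular, $\|k_w\|^2=\Delta_{w,w}^{-\nu}$.
\end{proposition}
\begin{proof}
By Lemma \ref{grade}, $\ip1\Phi=\Phi_0(0)$. By \eqref{betaw}, $\gl_w^\beta1=\Delta_{w,w}^{\nu/2}k_w$. Thus
$$\Delta_{w,w}^{\nu/2}\ip{k_w}\Phi=\ip1{\gl_{-w}^\beta\Phi}=(\gl_{-w}^\beta\Phi)_0(0)=\Delta_{w,w}^{\nu/2}\,\Phi_w(0).\qedhere$$
\end{proof}

\section{Irreducibility}

\begin{lemma}\label{poly}
Let $F(z,w)$ be a polynomial of degree $\le rn$ in $z$ and of degree $\le rn$ in $\bar w$. If $|F(x,x)|\le C\,\Delta_{x,x}^n$ for all $x\in D$, then $F=F(0,0)\,\Delta^n$.
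\end{lemma}
\begin{proof}
Fix a frame and put $q(t)=F(x,x)$ for $x=\sum_it_ie_i$, $t\in\mathbf R^r$. Then $q$ is a polynomial of degree $\le2rn$. By \eqref{cube} it vanishes to order at least $n$ along each face $t_i=\pm1$ of the cube. So it is divisible by $\prod_i(1-t_i^2)^n$, which already has degree $2rn$. Hence $q(t)=q(0)\prod_i(1-t_i^2)^n$. As the cubes cover $D$, we have $F(x,x)=F(0,0)\Delta^n_{x,x}$ on $D$. Now polarize.
\end{proof}

\begin{theorem}\label{main}
Let $\HL$ be a big Hilbert space on which the polynomials in $z$ are bounded multipliers. Then the $C^*$-algebra generated by these multipliers is irreducible.
\end{theorem}
\begin{proof}
Let $A$ be a bounded self-adjoint operator commuting with the multipliers. After subtracting a real scalar we may assume $\ip1{A1}=0$, and we must show that $A=0$. Define $A_z\in\mathrm{End}(V)$, holomorphic in $z$, by $A_z\phi=(A\phi)_z$ for $\phi\in V$. Then
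\begin{equation}\label{point}
(A\Phi)_z=A_z\Phi_z
\end{equation}
holds for polynomial maps $\Phi$, and hence for all $\Phi\in\HL$ by Lemma \ref{grade}. Using Proposition \ref{kernel}, put
$$F(z,w):=\Delta_{z,w}^{\nu+n}\,\ip{k_z}{Ak_w}=\big(A_z\,\Delta^n_{z+\cdot,\,w}\big)(0).$$
The second expression is holomorphic in $z$ and is a polynomial of degree $\le rn$ in $\bar w$. The first shows that $F(z,w)=\overline{F(w,z)}$, so $F$ is a polynomial of degree $\le rn$ in $z$ as well. Moreover $F(0,0)=0$, and
$$|F(x,x)|\le\Delta_{x,x}^{\nu+n}\,\|A\|\,\|k_x\|^2=\|A\|\,\Delta_{x,x}^n\qquad\forall\,x\in D.$$
By Lemma \ref{poly}, $F=0$. In view of \eqref{span} this means that $(A_z\phi)(0)=0$ for all $\phi\in V$ and $z\in D$. Therefore
$$\ip{Ak_w}{\Phi}=\ip{k_w}{A\Phi}=(A_w\Phi_w)(0)=0\qquad\forall\,\Phi\in\HL,$$
that is, $Ak_w=0$. By \eqref{point}, $A_z\Delta^n_{z+\cdot,\,w}=0$ for all $z,w\in D$. A second use of \eqref{span} gives $A_z=0$.
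\end{proof}

Boundedness of the multipliers served only to obtain \eqref{point}. So the geometric form of the theorem holds without it. Fix an inner product on $V$ and let $\ML_{z,w}\in\mathrm{End}(V)$ be the reproducing kernel of $\HL$.

\begin{corollary}
For every big Hilbert space, the holomorphic bundle $D\times V$ with the hermitian metric $\ML_{z,z}^{-1}$ is irreducible.
\end{corollary}
\begin{proof}
An orthogonal holomorphic splitting is a holomorphic family of idempotents $P_z$ with $P_z\ML_{z,z}=\ML_{z,z}P_z^*$. Polarization gives $P_z\ML_{z,w}=\ML_{z,w}P_w^*$. Hence pointwise multiplication by $P_z$ is a symmetric idempotent on the span of the kernel vectors. It extends to an orthogonal projection satisfying \eqref{point}, which is scalar by the preceding proof.
\end{proof}

\section{Intertwining operators}

We now turn to (i), using the classical method of lowest weight vectors. More general bundles are treated by a recursive computation in \cite{KM3}.

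By \cite{FK}, the polynomials on $Z$ are the direct sum of pairwise inequivalent irreducible $K$-modules $\PL_\lambda Z$, homogeneous of degree $|\lambda|$, indexed by the partitions $\lambda$ of length $\le r$. If $\mathcal E^\lambda$ is the reproducing kernel of $\PL_\lambda Z$ for the Fischer-Fock inner product $(\cdot|\cdot)_F$, then near $\zeta=0$
\begin{equation}\label{FK}
\Delta_{\zeta,w}^{-s}=\sum_\lambda(s)_\lambda\,\mathcal E^\lambda_{\zeta,w},\qquad (s)_\lambda=\prod_{j=1}^r\Big(s-\frac a2(j-1)\Big)_{\lambda_j},
\end{equation}
where $a$ is the characteristic multiplicity of $Z$. Taking $s=-n$ shows that $V=\sum_{\lambda\le n}\PL_\lambda Z$, where $\lambda\le n$ means $\lambda_1\le n$.

A second action $\alpha=\alpha_\nu$ on $\OL(D,V)$, which preserves each $\OL(D,\PL_\lambda Z)$, is
$$(g^{-\alpha}\Phi)_z(\zeta)=\det(\partial_zg)^{\nu/p}\,\Phi_{gz}\big((\partial_zg)\zeta\big).$$
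It agrees with $\beta$ on $K$. For $\psi\in\PL_\lambda Z$ put
$$(\KL_w\psi)_z(\zeta)=\Delta_{z,w}^{-\nu}\,\psi(B_{z,w}^{-1}\zeta),\qquad
(\LL_w\psi)_z(\zeta)=\frac{\Delta_{z+\zeta,w}^n}{\Delta_{z,w}^{\nu+n}}\,\psi\big((z+\zeta)^w-z^w\big).$$
By \eqref{trans} and \eqref{betaw},
\begin{equation}\label{orbit}
\gl_w^\alpha\psi=\KL_w\psi',\qquad\gl_w^\beta\psi=\LL_w\psi',\qquad\text{where }\ \psi'=\Delta_{w,w}^{\nu/2}\,\psi\circ B_{w,w}^{1/2}.
\end{equation}
When the kernel $\KL$ is positive with respect to $(\cdot|\cdot)_F$, it defines the {\bf little Hilbert space} $H_\lambda=H^2_\nu(D,\PL_\lambda Z)$, on which $\alpha$ is unitary. For a suitably normalized invariant measure $\mu$, its inner product is
\begin{equation}\label{int}
\ip\Phi\Psi=\int_Dd\mu(x)\,\Delta_{x,x}^\nu\,(\Phi_x|\Psi_x\circ B_{x,x})_F
\end{equation}
whenever this integral converges for constant maps. This is the holomorphic discrete series \cite{HC}. Let $\partial_v$ denote differentiation in the variable $z$ along $v\in Z$.

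\begin{lemma}\label{low}
Every non-zero closed invariant subspace of a little or big Hilbert space contains a non-zero constant map. Every bounded intertwiner between such spaces, with the same $\nu$, preserves total degree and commutes with $\partial_v$ on polynomial maps.
\end{lemma}
\begin{proof}
Let $\Phi$ be homogeneous of total degree $m$. For $w=-tv$ we have, modulo $t^2$,
$$\Delta_{w,w}=1,\quad B_{w,w}=I,\quad\Delta_{z,w}=1+t(z|v),\quad z^w=z-tQ_zv.$$
So by \eqref{betaw} the derivative of $\gl_{-tv}^\beta\Phi$ at $t=0$ is $\partial_v\Phi$ plus terms of degree $m+1$. Thus
$$\partial_v\Phi=\frac d{dt}\Big|_{t=0}(\gl_{-tv}^\beta\Phi)^{(m-1)},$$
and the same holds for $\alpha$. This derivative is taken in a finite-dimensional space. By Lemma \ref{grade}, closed invariant subspaces and intertwiners respect homogeneous components, and hence they respect $\partial_v$. A non-zero homogeneous element of least degree in an invariant subspace is annihilated by all $\partial_v$, so it is a constant map.
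\end{proof}

\begin{theorem}\label{dec}
Let $\HL$ be a big Hilbert space. For each $\lambda\le n$ the little space $H_\lambda$ exists, and there is a bounded intertwiner $\IL_\lambda:H_\lambda\to\HL$ with
\begin{equation}\label{I}
\IL_\lambda\KL_w\psi=\LL_w\psi\qquad\forall\,w\in D,\ \psi\in\PL_\lambda Z.
\end{equation}
There are constants $c_\lambda>0$ such that $\bigoplus_{\lambda\le n}\sqrt{c_\lambda}\,\IL_\lambda$ is a unitary operator from $\bigoplus_{\lambda\le n}H_\lambda$ onto $\HL$. The summands are irreducible and pairwise inequivalent.
\end{theorem}
\begin{proof}
We claim that in $\HL$
\begin{equation}\label{coef}
\ip\phi{g^\beta\psi}=\ip\phi{(g^\alpha\psi)_0}\qquad\forall\,\phi,\psi\in V,\ g\in G.
\end{equation}
Let $\phi,\psi$ be homogeneous of degrees $\ell,m$. By \eqref{beta}, the Taylor series of $g^\beta\psi$ begins in degree $m$, with the term $(g^\alpha\psi)_0$. Lemma \ref{grade} then proves \eqref{coef} for $\ell\le m$, both sides being zero if $\ell<m$. For $\ell>m$ the right side is zero. So is the left side, being the conjugate of $\ip\psi{g^{-\beta}\phi}$.

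By Schur's lemma the spaces $\PL_\lambda Z$ are mutually orthogonal in $\HL$, and on each of them the inner product is $c_\lambda^{-1}(\cdot|\cdot)_F$ for some $c_\lambda>0$. By \eqref{coef} their $G$-orbits are mutually orthogonal too. Take $g=\gl_z^{-1}\gl_w$ in \eqref{coef}. Using \eqref{orbit} and $(\gl_z^{-\alpha}\Phi)_0=\Delta_{z,z}^{\nu/2}\,\Phi_z\circ B_{z,z}^{1/2}$, we obtain
$$c_\lambda\ip{\LL_z\phi}{\LL_w\psi}=(\phi|(\KL_w\psi)_z)_F\qquad\forall\,\phi,\psi\in\PL_\lambda Z.$$
Hence $\KL$ is positive, and \eqref{I} defines an operator for which $\sqrt{c_\lambda}\,\IL_\lambda$ is isometric. It maps $g^\alpha\psi$ to $g^\beta\psi$ for all $g\in G$, so it intertwines.

The remaining assertions follow from Lemma \ref{low}. The orthogonal complement of the ranges contains no non-zero constant map, so it is zero. A non-zero closed invariant subspace of $H_\lambda$ contains $\PL_\lambda Z$, and hence all kernel vectors. An equivalence between two summands would restrict to a $K$-equivalence between their constant maps.
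\end{proof}

Thus $\HL$ is the space $H^2_\nu(D,\PL^n_{\cl}Z)$ of \cite{MU}, with $\cl=(c_\lambda)$. Rescaling the summands produces every other choice of positive weights.

\begin{theorem}
The intertwiner $\IL_\lambda$ is a constant coefficient differential operator in $z$, of order $\le rn-|\lambda|$. When \eqref{int} holds, we have
$$(\IL_\lambda\Phi)_z(\zeta)=\int_Dd\mu(x)\,\frac{\Delta_{x,x}^\nu\,\Delta_{z+\zeta,x}^n}{\Delta_{z,x}^{\nu+n}}\;\Phi_x\Big(B_{x,x}\big((z+\zeta)^x-z^x\big)\Big),$$
and the symbol of $\IL_\lambda$ on $\psi\in\PL_\lambda Z$ is the conjugate polynomial
$$w\mapsto\int_Dd\mu(x)\,\Delta_{x,x}^\nu\,e^{(x|w)}\,\Delta_{\zeta,x}^n\,\psi(B_{x,x}\zeta^x).$$
\end{theorem}
\begin{proof}
For a polynomial map $\Phi\in H_\lambda$, Lemma \ref{low} and Taylor's formula give $(\IL_\lambda\Phi)_z=(\IL_\lambda\Phi_{z+\cdot})_0$. The map $\Psi\mapsto(\IL_\lambda\Psi)_0\in V$ preserves degree, so it annihilates all terms of total degree $>rn$. Therefore $(\IL_\lambda\Phi)_z$ is a fixed linear function of the derivatives of $\Phi$ at $z$ of order $\le rn-|\lambda|$. By density this holds on all of $H_\lambda$.

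Let $\Theta\in H_\lambda$ represent the functional $\Phi\mapsto(\IL_\lambda\Phi)_z(\zeta)$. For $\chi\in\PL_\lambda Z$ we have $(\Theta_x|\chi)_F=\ip\Theta{\KL_x\chi}=(\LL_x\chi)_z(\zeta)$. Inserting this into the integral \eqref{int} for $\ip\Theta\Phi$ gives the first formula. For the symbol take $\Phi_x=e^{(x|w)}\psi$ and $z=0$.
\end{proof}

\begin{corollary}
For the unit ball in $\mathbf C^d$ and $\nu>0$,
$$(\IL_\lambda\Phi)_z(\zeta)=\sum_{k=0}^{n-\lambda}\frac{(\lambda-n)_k}{k!\,(\nu+2\lambda)_k}\,\frac{d^k}{dt^k}\Big|_{t=0}\Phi_{z+t\zeta}(\zeta).$$
\end{corollary}
\begin{proof}
Here $\Delta_{z,w}=1-(z|w)=:u$ and $z^w=z/u$. Put $b=(\zeta|w)$ and $y=u\zeta+bz$. Then $(z+t\zeta)^w-z^w=ty/(u(u-tb))$, whose $t$-derivative is $B_{z+t\zeta,w}^{-1}\zeta=y/(u-tb)^2$. Hence
$$(\KL_w\psi)_{z+t\zeta}(\zeta)=(u-tb)^{-\nu-2\lambda}\psi(y),\qquad(\LL_w\psi)_z(\zeta)=u^{-\nu-2\lambda}(1-b/u)^{n-\lambda}\psi(y).$$
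By the binomial theorem, the stated operator satisfies \eqref{I}.
\end{proof}

\section{Boundedness of multiplication operators}

In \cite{MU} boundedness is proved for $\nu>\nu_n+\frac a2(r-1)$, where $\nu_n\ge\frac a2(r-1)$ is the largest Wallach cut-off of the little spaces. In rank $r>1$ the weights $\cl$ are there confined to a certain cone. The next theorem contains this result.

As in \cite{KM1,MU}, we split off a scalar factor. We do so by restricting jets to the diagonal of $D\times D$, a construction familiar from tensor products of holomorphic representations \cite{PZ}. For $s>\frac a2(r-1)$, the scalar space $H^2_s$ with kernel $\Delta^{-s}$ contains all polynomials \cite{FK}, and the coordinate functions are bounded multipliers of it \cite{AZ}.

\begin{theorem}
Let $\nu>a(r-1)$. Then big Hilbert spaces with parameter $\nu$ exist for all weights $\cl>0$, and the coordinate functions are bounded multipliers of each of them.
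\end{theorem}
\begin{proof}
By Theorem \ref{dec}, any two big spaces with the same $\nu$ consist of the same maps and have equivalent norms. So it suffices to construct one with bounded multipliers.

Put $s=\nu/2$. For a holomorphic germ $f$ at $0\in Z$, with components $f_\lambda\in\PL_\lambda Z$, let
$$Rf=\sum_{\lambda\le n}\frac{(-n)_\lambda}{(s)_\lambda}\,f_\lambda\in V.$$
Then $R$ is bijective on $V$, and $R\,\Delta^{-s}_{\cdot,w}=\Delta^n_{\cdot,w}$ by \eqref{FK}. Regard $H^2_s\otimes H^2_s$ as a space of functions $f(z,\xi)$ on $D\times D$, and define a continuous linear map
$$T:H^2_s\otimes H^2_s\to\OL(D,V),\qquad(Tf)_z=R\big(f(z,z+\cdot)\big).$$
By \eqref{add},
$$T(\Delta_{\cdot,u}^{-s}\otimes\Delta_{\cdot,w}^{-s})_z(\zeta)=\Delta_{z,u}^{-s}\,\Delta_{z,w}^{-s-n}\,\Delta_{z+\zeta,w}^n.$$
In view of \eqref{orbit} this says that $T(g_1^{\alpha_s}1\otimes g_2^{\alpha_s}1)=(g_1^{\alpha_s}1)(g_2^{\beta_s}1)$ for all $g_1,g_2\in G$. These tensors are total, and $g^{\beta_\nu}(h\Phi)=(g^{\alpha_s}h)(g^{\beta_s}\Phi)$ for scalar functions $h$. Hence $T$ intertwines $\alpha_s\otimes\alpha_s$ with $\beta_\nu$.

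Give the range of $T$ the quotient norm. It has continuous point evaluations, and $\beta_\nu$ acts unitarily on it. It contains the constant maps, because $T$ sends the polynomial $\phi(\xi-z)$ to $R\phi$. It is therefore a big Hilbert space. Finally $T(z_if)=z_i\,Tf$, so multiplication by $z_i$ is bounded on it.
\end{proof}

Consequently Theorem \ref{main} applies to every big Hilbert space with $\nu>a(r-1)$, and on the unit ball to every one with $\nu>0$.

\end{document}
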